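# A short proof of the Banakh–Leiderman theorem on the strong Pytkeev property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Leiderman proved that the strong Pytkeev property passes from a point of a space $Y$ to the corresponding constant function in $C_{\mathcal I}(X,Y)$. We prove their theorem in full generality, directly from the definitions, with one diagonal argument. The proof uses neither local $k$-networks nor a metrization theorem. It also extends to non-constant functions, where it gives the related theorems of Banakh and of Gabriyelyan and Kąkol.

## 1. The theorem and previous work

Neighbourhoods are open, and no separation axiom is assumed unless stated.

A set *accumulates* at a point $e$ if it has infinite intersection with every neighbourhood of $e$. A family $\mathcal P$ of sets is a *Pytkeev network at $e$* if, whenever $S$ accumulates at $e$, every neighbourhood of $e$ contains some $P\in\mathcal P$ with $P\cap S$ infinite. A space has the *strong Pytkeev property at $e$* if it has a countable Pytkeev network at $e$.

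A family $\mathcal K$ of subsets of $X$ is a *$k$-network* if, whenever $C\subset O$ with $C$ compact and $O$ open, some finite union $K$ of members of $\mathcal K$ satisfies $C\subset K\subset O$.

An *ideal of compact sets* is a cover $\mathcal I$ of $X$ by compact sets that is closed under finite unions and under intersections with compact sets. It is *discretely-complete* if a compact set $C'$ belongs to $\mathcal I$ whenever $C'\setminus C$ is countable and discrete for some $C\in\mathcal I$. For $K\subset X$ and $P\subset Y$ put
$$[K;P]=\{g\in C(X,Y): g(K)\subset P\},$$
where $C(X,Y)$ is the set of continuous maps. The space $C_{\mathcal I}(X,Y)$ is $C(X,Y)$ with the topology generated by the sets $[C;U]$, where $C\in\mathcal I$ and $U$ is open. The ideal of all compact sets is discretely-complete and gives the space $C_k(X,Y)$ with the compact-open topology.

**Theorem 1** (Banakh–Leiderman [3, Theorem 2.2]). *Let $X$ be a Hausdorff space with a countable $k$-network, and let $\mathcal I$ be a discretely-complete ideal of compact subsets of $X$. If a topological space $Y$ has the strong Pytkeev property at $e$, then $C_{\mathcal I}(X,Y)$ has the strong Pytkeev property at the constant function $\bar e$ with value $e$.*

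### Previous results

Tsaban and Zdomskyy [6] introduced the property and proved it for $C_k(X,\mathbb R)$ with $X$ Polish. Extending Michael's theorem on $\aleph_0$-spaces [5], Banakh [1, Theorem 2.2] treated spaces $Y$ with a single countable network that is a Pytkeev network at every point. Gabriyelyan and Kąkol [4, Theorem 1.7(1)] treated $\mathfrak P$-spaces $Y$. These results have global hypotheses on $Y$, whereas Theorem 1 has a hypothesis at one point only.

The only earlier proof of Theorem 1 that I know is the one in [3]. The later variant for Pytkeev$^*$ networks in [2] is deduced from that proof. It constructs an increasing sequence of sets $N_n=[K_n;P_n]$ and has three stages.

1. A countable Pytkeev network at $e$ is shown to be a local $k$-network at $e$ (Proposition 1.4). This takes a proof of countable tightness, a proof that certain unions are neighbourhoods, and a diagonal argument.
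2. The union of the $N_n$ is shown to contain a neighbourhood of $\bar e$ (Claim 2.3). This uses stage 1 and the metrizability of compact Hausdorff spaces with a countable network.
3. A second diagonal argument deals with the functions in that union (Claim 2.4).

### What is new

We never need to know that the sets $N_n$ cover a neighbourhood. Instead we assign a single test point $x_g$ to each function $g$, whether or not $g$ lies in some $N_n$. The two kinds of test point share one property, $(\star)$ below, and the rest of the proof does not distinguish between them. The statements in stages 1 and 2 and the metrization theorem then drop out, and one diagonal argument suffices.

The sets $N_n$ and the use of a last witness come from [1, 3]. Choosing points from members of the network and passing to a triangular array are devices also used in [3, Proposition 1.4]. Fact B below is a variant of an observation in [2].

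Sections 2 and 3 contain the complete proof. Section 4 is not needed for Theorem 1. It extends the argument to a common generalization of the three theorems cited from [1, 3, 4].

## 2. Two elementary facts

An indexed family of points $(y_j)_{j\in J}$ *clusters* at $e$ if every neighbourhood of $e$ contains infinitely many of its terms. Terms are always counted by their indices, so repetitions count.

**Fact A.** *If every neighbourhood of a compact set $C$ contains infinitely many terms of a family, then the family clusters at some point of $C$.*

*Proof.* Otherwise $C$ is covered by finitely many open sets, each containing only finitely many terms. ∎

Let $E_e$ be the intersection of all neighbourhoods of $e$. In a $T_1$-space this is $\{e\}$.

**Fact B.** *Let $\mathcal P$ be a Pytkeev network at $e$ such that every neighbourhood of $e$ contains some $P\in\mathcal P$ with $E_e\subset P$. If a family clusters at $e$, then every neighbourhood of $e$ contains some $P\in\mathcal P$ that contains infinitely many terms of the family.*

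*Proof.* This is clear if $E_e$ contains infinitely many terms. Otherwise every neighbourhood of $e$ meets the set $S$ of values of the family outside $E_e$. Each finite subset of $S$ is missed by some neighbourhood of $e$. Hence $S$ accumulates at $e$, and the definition of a Pytkeev network applies. ∎

## 3. Proof of Theorem 1

Let $\mathcal K$ be a countable $k$-network for $X$, closed under finite unions and intersections. Let $\mathcal P$ be a countable Pytkeev network at $e$, enlarged so that $E_e\in\mathcal P$ and $\mathcal P$ is closed under finite unions. We show that the countably many sets $[K;P]$, with $K\in\mathcal K$ and $P\in\mathcal P$, form a Pytkeev network at $\bar e$.

**Setup.** Since $\mathcal I$ is closed under finite unions, the sets $[C;U]$ with $C\in\mathcal I$ and $U$ a neighbourhood of $e$ form a base at $\bar e$. Fix such a set, and let $A$ accumulate at $\bar e$.

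Enumerate the members of $\mathcal K$ containing $C$ and take successive intersections. This gives $K_0\supset K_1\supset\cdots\supset C$ such that every neighbourhood of $C$ contains some $K_n$. Enumerate the members of $\mathcal P$ contained in $U$ and take successive unions. This gives $P_0\subset P_1\subset\cdots\subset U$ such that each of those members lies in some $P_n$. The sets
$$N_n=[K_n;P_n]\subset[C;U]$$
increase, and it suffices to show that some $A\cap N_n$ is infinite.

We use the hypothesis on $\mathcal I$ in the following form:
$$\text{if } C'\supset C \text{ and every } C'\setminus K_n \text{ is finite, then } C'\in\mathcal I. \tag{1}$$
Indeed, every neighbourhood of $C$ contains all but finitely many points of $C'$, so $C'$ is compact. Since $X$ is Hausdorff, every point outside $C$ has a neighbourhood missing some $K_n$. Hence $C'\setminus C=\bigcup_n(C'\setminus K_n)$ is countable and discrete.

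Suppose now that every $A\cap N_n$ is finite. After discarding finitely many functions, we may assume that $A\cap N_0=\emptyset$.

**Step 1: one test point for each function.** For $g\in A$ and each $n$ with $g\notin N_n$, choose a witness
$$x_{g,n}\in K_n\quad\text{with}\quad g(x_{g,n})\notin P_n .$$
The witnesses $x_{g,0},x_{g,1},\dots$ form a nonempty finite or infinite sequence. If it is finite, let $x_g$ be its last term. If it is infinite, let $x_g\in C$ be a point at which it clusters; such a point exists by Fact A. In both cases:

> $(\star)$ If $g\notin N_i$, then $x_g\in K_i$, and every neighbourhood of $x_g$ contains a witness $x_{g,n}$ with $n\ge i$.

**Step 2: the values at the test points cluster at $e$.** Put $C'=C\cup\{x_g:g\in A\}$. By $(\star)$, each $C'\setminus K_i$ is finite, so $C'\in\mathcal I$ by (1). For every neighbourhood $V$ of $e$, the neighbourhood $[C';V]$ of $\bar e$ contains infinitely many $g\in A$. Therefore the family $(g(x_g))_{g\in A}$ clusters at $e$.

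**Step 3: the diagonal argument.** Consider the members of $\mathcal P$ that contain $g(x_g)$ for infinitely many $g\in A$. By Fact B, every neighbourhood of $e$ contains one of them. List them as $Q_0,Q_1,\dots$, repeating each infinitely often. Since $A\cap N_i$ is finite, we can choose
$$g_i\in A\setminus N_i\quad\text{with}\quad g_i(x_{g_i})\in Q_i .$$
Form the family
$$y_{i,n}=g_i(x_{g_i,n}),\qquad\text{indexed by the pairs } i\le n \text{ with } g_i\notin N_n .$$

Any neighbourhood $V$ of $e$ contains $Q_i$ for infinitely many $i$. For each such $i$, the set $g_i^{-1}(V)$ is a neighbourhood of $x_{g_i}$, so $(\star)$ gives a term $y_{i,n}\in V$. Thus $(y_{i,n})$ clusters at $e$. By Fact B, applied to the neighbourhood $U$, some $P_m$ contains infinitely many terms $y_{i,n}$.

But $y_{i,n}\notin P_n$, so $y_{i,n}\in P_m$ forces $i\le n<m$. There are only finitely many such pairs. This contradiction proves the theorem. ∎

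## 4. Non-constant functions

A family $\mathcal P$ is a *network at $e$* if every neighbourhood of $e$ contains some $P\in\mathcal P$ with $e\in P$.

**Theorem 2.** *Let $X$ and $\mathcal I$ be as in Theorem 1, and let $\mathcal P$ be a countable family of subsets of a topological space $Y$. There is a countable family $\mathcal N$ of subsets of $C_{\mathcal I}(X,Y)$ with the following property. If $f\in C_{\mathcal I}(X,Y)$, and $\mathcal P$ is a network and a Pytkeev network at every point of $f(X)$, then $\mathcal N$ is a network and a Pytkeev network at $f$.*

*Proof.* As in [2], replace each $P\in\mathcal P$ by the intersection of all open sets containing it. The new set lies in the same open sets as $P$, and it contains $E_e$ for every $e\in P$. Then close $\mathcal P$ under finite unions, including the empty union. With $\mathcal K$ as before, let $\mathcal N$ consist of the finite intersections of sets $[K;P]$, where $K\in\mathcal K$ and $P\in\mathcal P$.

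Let $f$ be as in the statement. Fact B applies at every point of $f(X)$.

*Subbasic neighbourhoods.* Let $f\in[C;U]$ with $C\in\mathcal I$ and $U$ open, and define $K_n,P_n,N_n$ as in Section 3.

First, $f$ lies in some $N_n$. Otherwise choose $x_n\in K_n$ with $f(x_n)\notin P_n$ for all $n$. By Fact A, $(x_n)$ clusters at some $x\in C$, so $(f(x_n))$ clusters at $f(x)\in U$. Each $P_m$ contains only finitely many terms of this sequence, contrary to Fact B.

Second, if $A$ accumulates at $f$, then some $A\cap N_n$ is infinite. Suppose not, and repeat Section 3 with Step 2 replaced as follows. Let $V$ be any neighbourhood of $f(C)$, and choose $m$ with $K_m\subset f^{-1}(V)$. By $(\star)$ and (1), the set
$$C'=C\cup\{x_g:g\in A\setminus N_m\}$$
is contained in $K_m$ and belongs to $\mathcal I$. So $[C';V]$ is a neighbourhood of $f$, and it contains infinitely many $g\in A\setminus N_m$. Each of these has $g(x_g)\in V$. By Fact A, the family $(g(x_g))_{g\in A}$ clusters at some $e\in f(C)\subset U$. Step 3, applied at this point $e$, gives the contradiction.

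*Basic neighbourhoods.* Let $f\in O=\bigcap_{j=1}^k[C^j;U^j]$, and let $(N^j_n)_n$ be the sequence constructed for $[C^j;U^j]$. The sets $M_n=\bigcap_jN_n^j$ belong to $\mathcal N$, lie in $O$, and contain $f$ for large $n$.

Let $A$ accumulate at $f$. Put $r_j(g)=\min\{n:g\in N_n^j\}$, with $\min\emptyset=\infty$, and
$$A_j=\{g\in A: r_j(g)=\max\nolimits_l r_l(g)\}.$$
These finitely many sets cover $A$, so some $A_j$ accumulates at $f$. By the subbasic case, $A_j\cap N^j_n$ is infinite for some $n$. This set is contained in $A\cap M_n$. ∎

**Corollary 3.** *Let $X$ and $\mathcal I$ be as in Theorem 1.*

1. *If $Y$ has a countable network that is a Pytkeev network at every point, then so does $C_{\mathcal I}(X,Y)$* (Banakh [1]).
2. *If $Y$ is a $\mathfrak P$-space, then $C_{\mathcal I}(X,Y)$ has the strong Pytkeev property at every point* (Gabriyelyan–Kąkol [4], for $C_k$ and regular $X$).
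3. *If $f\in C_{\mathcal I}(X,Y)$ has countable range and $Y$ has the strong Pytkeev property at each point of $f(X)$, then $C_{\mathcal I}(X,Y)$ has the strong Pytkeev property at $f$.*

*Proof.* Part 1 holds because the family $\mathcal N$ in Theorem 2 does not depend on $f$.

For part 2, the definition of a $\mathfrak P$-space [4] provides a $\sigma$-locally finite family $\mathcal D$ such that, for each $y\in Y$, the members containing $y$ form a network and a Pytkeev network at $y$. Since $X$ has a countable network, $f(X)$ is Lindelöf for every continuous $f$. Hence only countably many members of $\mathcal D$ meet $f(X)$, and we take these as $\mathcal P$.

For part 3, let $\mathcal P$ consist of the singletons of $f(X)$ together with a countable Pytkeev network at each point of $f(X)$. ∎

## References

Statement numbers refer to the arXiv versions.

[1] T. Banakh, *$\mathfrak P_0$-spaces*, Topology Appl. 195 (2015), 151–173; arXiv:1311.1468.

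[2] T. Banakh, *The strong Pytkeev\* property of topological spaces*, arXiv:1607.03599.

[3] T. Banakh and A. Leiderman, *The strong Pytkeev property in topological spaces*, Topology Appl. 227 (2017), 10–29; arXiv:1412.4268.

[4] S. Gabriyelyan and J. Kąkol, *On $\mathfrak P$-spaces and related concepts*, Topology Appl. 191 (2015), 178–198; arXiv:1412.1494.

[5] E. Michael, *$\aleph_0$-spaces*, J. Math. Mech. 15 (1966), 983–1002.

[6] B. Tsaban and L. Zdomskyy, *On the Pytkeev property in spaces of continuous functions (II)*, Houston J. Math. 35 (2009), 563–571; arXiv:math/0701249.
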